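\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Twist invariance of Hopf words on integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional Hopf algebra with a left integral $\Lambda$. Wang, Liu and Li showed that a twist multiplies the Sweedler powers $\Lambda_{(1)}\cdots\Lambda_{(n)}$ by an explicit unit, and fixes them when $A$ is unimodular. We extend their formula to all suitably framed planar words in any number of copies of $\Lambda$, and we prove a converse. A word is invariant under all twists of all semisimple complex Hopf algebras if and only if an explicit shortening procedure makes it planar, and the planar words span all invariant linear combinations of words. The words whose character values are gauge invariants are classified in the same way. We also determine all permutations $\sigma$ and even integers $a_i$ for which $S^{a_1}(\Lambda_{(\sigma(1))})\cdots S^{a_n}(\Lambda_{(\sigma(n))})$ is twist invariant in every unimodular Hopf algebra.
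\end{abstract}
\maketitle

\section{\bf Introduction}

Two finite-dimensional Hopf algebras are called gauge equivalent when their module categories are tensor equivalent. By \cite[Theorem 2.2]{NS}, this happens exactly when one of them is isomorphic to a twist $A^J$ of the other one, $A$. Since $A^J=A$ as an algebra, one obtains gauge invariants from any formula for an element of $A$ whose value does not change when the comultiplication and the antipode are twisted. We ask which formulas have this property.

The basic example is the Sweedler power $P_n(\Lambda)=\Lambda_{(1)}\cdots\Lambda_{(n)}$ of a left integral $\Lambda$. Wang, Liu and Li \cite[Theorem 3.4]{WLL} proved that
\begin{equation}\label{wll}
P_n^J(\Lambda)=TP_n(\Lambda)\quad\text{for } n\in\ZZ,
\end{equation}
where $T$ is a unit determined by $J$, equal to $1$ if $A$ is unimodular. A categorical description of $P_n(\Lambda)$ had been given by Shimizu \cite[Section 6]{Sh}. Wang and Li \cite{WL} have since shown that iterated commutators of the integral of a unimodular Hopf algebra are twist invariant. Kashina, Sommerh\"auser and Zhu \cite{KSZ} introduced the powers $\Lambda^\sigma=\Lambda_{(\sigma(1))}\cdots\Lambda_{(\sigma(n))}$ for a permutation $\sigma$. In the semisimple case they proved that $\Lambda^\sigma$ is central if $\sigma$ is affine modulo $n$, and they found a noncentral example. The gauge invariance of related scalars, the Kuperberg invariants of lens spaces and of some other $3$-manifolds, is proved in \cite{CNW,CWZ}. Each of these results concerns a particular family of formulas.

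We consider all \emph{Hopf words}. To form one, take several copies of $\Lambda$, comultiply each of them, apply powers of the antipode to the factors, and multiply the factors in any order. A word $W$ determines a closed oriented surface, and we call $W$ planar if this surface is a union of spheres. We show that every planar word can be framed, by applying suitable canonical automorphisms to its letters, and that a framed word in $d$ variables satisfies
$$W^J(\Lambda)=T_d\,W(\Lambda)\,U_\omega$$
with explicit units $T_d$ and $U_\omega$ (see Theorem \ref{twist}). This holds for every finite-dimensional Hopf algebra over any field, and it contains \eqref{wll}.

Our main result is that planarity accounts for all invariance (see Theorem \ref{main}). A word is fixed by all twists of all semisimple complex Hopf algebras if and only if it becomes planar under certain shortening moves, which do not change its value. Every invariant linear combination of words is a linear combination of planar words. In the same way we classify the words for which the generalized indicator $\chi_V(W(\Lambda))$ is a gauge invariant.

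For permuted Sweedler powers the answer can be written down, and we obtain it in the nonsemisimple case as well. The affine permutations of \cite{KSZ} are the only ones that work for all semisimple Hopf algebras (see Theorem \ref{affine}). For even integers $a_i$, the element $\prod_iS^{a_i}(\Lambda_{(\sigma(i))})$ is twist invariant in every unimodular Hopf algebra if and only if $\sigma$ is affine, $\sigma(1)+\sigma(n)=n+1$ and
$$a_{i+1}-a_i=\sgn(\sigma(i+1)-\sigma(1))+\sgn(\sigma(i)-\sigma(n))\quad\text{for }1\le i<n$$
(see Theorem \ref{unimod}). One such element is $\Lambda_{(4)}\Lambda_{(1)}S^{-2}(\Lambda_{(3)})\Lambda_{(5)}\Lambda_{(2)}$. For general words over nonsemisimple Hopf algebras we construct exponents that work, but we do not determine all of them.

Reading a word from a curve on a handlebody, and the automorphisms from a framing, is an idea of Kuperberg \cite{Ku1,Ku2}. In the semisimple case the sufficiency of planarity is to be expected from the comparison with state sums in \cite{BW} and from the topological indicators of \cite{FS,LMWW}. The shortening moves are adapted from Whitehead \cite{Wh}. We know of no earlier result on the necessity of planarity.

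Section 2 fixes the notation and attaches a surface to a Hopf word. Section 3 contains the twisting formula. In Section 4 we prove the converse for semisimple Hopf algebras, and in Section 5 we treat permuted Sweedler powers.

\section{\bf Preliminaries}

All Hopf algebras and modules are finite-dimensional over a field $\kk$. For a Hopf algebra $A$ we fix a nonzero left integral $\Lambda$ and define $\alpha\in A^*$ by $\Lambda h=\alpha(h)\Lambda$. The one-dimensional module given by $\alpha$ is $\kk_\alpha$. The map
$$\phi(h)=\alpha(h_{(1)})\,h_{(2)}\,\alpha(S(h_{(3)}))$$
is a Hopf automorphism of $A$, and it is the identity if $A$ is unimodular. For a module $M$, we write $h_M$ for the action of $h\in A$, $\chi_M$ for the character, and $M^A$ for the space of invariants.

Our conventions for twists are those of \cite{WLL}. A twist is a unit $J=J^{(1)}\otimes J^{(2)}$ of $A\otimes A$, with inverse $J^{-(1)}\otimes J^{-(2)}$, such that $(\varepsilon\otimes\id)(J)=(\id\otimes\varepsilon)(J)=1$ and $(\Delta\otimes\id)(J)(J\otimes1)=(\id\otimes\Delta)(J)(1\otimes J)$. The Hopf algebra $A^J$ has
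$$\Delta^J(h)=J^{-1}\Delta(h)J,\qquad S^J(h)=Q^{-1}S(h)Q,$$
where $Q=S(J^{(1)})J^{(2)}$ and $Q^{-1}=J^{-(1)}S(J^{-(2)})$. It has the same $\Lambda$ and $\alpha$ as $A$.

Let $\Delta^{(m)}:A\to A^{\otimes m}$ be the iterated comultiplication. Put $J_0=1$, $J_1=1$ and $J_{m+1}=(\Delta^{(m)}\otimes\id)(J)(J_m\otimes1)$, so that $(\Delta^J)^{(m)}(h)=J_m^{-1}\Delta^{(m)}(h)J_m$. An $A$-linear map $f:M_1\otimes\cdots\otimes M_m\to N_1\otimes\cdots\otimes N_l$ gives an $A^J$-linear map
\begin{equation}\label{transport}
\widetilde f=J_l^{-1}\circ f\circ J_m .
\end{equation}
This is the usual tensor equivalence between the two module categories. In particular, $f\mapsto\widetilde f$ preserves composition and tensor products.

A \emph{label} is a formal symbol $\gamma=S^a\phi^b$ with $a,b\in\ZZ$. It is even or odd according to the parity of $a$, and it defines an operator on each Hopf algebra. A \emph{Hopf word}, or simply a word, is an expression
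$$W(h^1,\dots,h^d)=\gamma_1\big(h^{x_1}_{(p_1)}\big)\,\gamma_2\big(h^{x_2}_{(p_2)}\big)\cdots\gamma_n\big(h^{x_n}_{(p_n)}\big),$$
where the $\gamma_i$ are labels, each variable $h^x$ occurs in $n_x\ge1$ letters, and the indices $p_i$ of these letters are $1,\dots,n_x$ in some order. We write $W(\Lambda)$ for $W(\Lambda,\dots,\Lambda)$, and $W^J(\Lambda)$ for the same expression computed in $A^J$. The empty word has value $1$.

Take symbols $e_0,\dots,e_n$, and think of the $i$-th letter as standing between $e_{i-1}$ and $e_i$. For $x=x_i$ and $p=p_i$ put
\begin{equation}\label{lr}
(l^x_p,r^x_p)=\begin{cases}(e_{i-1},e_i),&\gamma_i\text{ even};\\ (e_i^{-1},e_{i-1}^{-1}),&\gamma_i\text{ odd}.\end{cases}
\end{equation}
For each $x$ take two oriented polygons $x^+$ and $x^-$, with boundary words $l^x_1\cdots l^x_{n_x}$ and $(r^x_1\cdots r^x_{n_x})^{-1}$. After setting $e_n=e_0$, every symbol occurs in these words once with each sign. Gluing the sides therefore gives a closed oriented surface $\Sigma(W)$, which may be disconnected. We call $W$ \emph{planar} if all components of $\Sigma(W)$ are spheres. The empty word counts as planar.

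Let $\Gamma(W)\subset\Sigma(W)$ be the dual graph. Its vertices are the centres of the polygons and are also called $x^\pm$. The $p$-th \emph{leg} of $x^+$ or $x^-$ is the half-edge running to the side $l^x_p$ or $r^x_p$. Cutting $\Gamma(W)$ where it crosses the side $e_0$ turns its edges into $n+1$ \emph{strands} $e_0,\dots,e_n$, which we direct from the beginning of the word to its end. For example, if every variable occurs twice, as in the commutator $h^1_{(1)}h^2_{(1)}S(h^1_{(2)})S(h^2_{(2)})$, then $\Gamma(W)$ is a union of circles and $W$ is planar.

Let $V$ be a module. For even $\gamma$, let $V_\gamma$ be $V$ with $h$ acting by $\gamma(h)_V$. For odd $\gamma$, let $V_\gamma$ be $V^*$ with $h$ acting by the transpose of $\gamma(h)_V$. Let $X_x$ be the tensor product of the $V_{\gamma_i}$ with $x_i=x$, in the order of the indices $p_i$. By choosing a basis of $\Lambda X_x$ we can write
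\begin{equation}\label{split}
\Lambda_{X_x}=\sum\iota_x\circ\pi_x
\end{equation}
as linear maps, where in each summand $\iota_x:\kk\to X_x$ and $\pi_x:X_x\to\kk_\alpha$ are $A$-linear. Place the tensor $\iota_x$ at $x^+$ and the tensor $\pi_x$ at $x^-$, contract along the strands $e_1,\dots,e_{n-1}$, and sum. By the rule for multiplying matrices, the result is the matrix of $W(\Lambda)_V$, with row index on $e_0$ and column index on $e_n$. Contracting along all of $\Gamma(W)$ gives $\chi_V(W(\Lambda))$.

\section{\bf Planar words on integrals}

Here we express the above contraction, for a planar word, through $A$-linear maps, and then follow these maps through a twist. Besides $\iota_x$ and $\pi_x$ we use the evaluation, the coevaluation and the flip
\begin{equation}\label{pieces}
\begin{gathered}
\ev:V_{S\gamma}\otimes V_\gamma\to\kk,\qquad \coev:\kk\to V_\gamma\otimes V_{S\gamma},\\
c:\kk_\alpha\otimes V_\gamma\to V_{\phi\gamma}\otimes\kk_\alpha ,
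\end{gathered}
\end{equation}
all of which are $A$-linear. A \emph{diagram} is a formal composite of maps $\id\otimes f\otimes\id$, where $f$ is one of $\iota_x,\pi_x,\ev,\coev,c^{\pm1}$. We draw it from bottom to top, so that the maps \eqref{pieces} are caps, cups and crossings.

We say that $W$ is \emph{framed of type $\omega$}, for an even label $\omega$, if there is a diagram
$$V_\omega\longrightarrow V\otimes\kk_\alpha^{\otimes d}$$
in which each $\iota_x$ and each $\pi_x$ occurs once, and in which the lines carrying the modules $V_\gamma$ are exactly the strands $e_0,\dots,e_n$, with $e_0$ reaching the top and $e_n$ the bottom. Summed as in \eqref{split}, such a diagram has underlying linear map $W(\Lambda)_V$. For unimodular Hopf algebras the lines $\kk_\alpha$ and the crossings may be omitted.

\begin{prop}\label{frame}
Every planar word becomes framed after its labels are replaced by suitable labels of the same parities.
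\end{prop}
\proof
Remove the cut point from the sphere containing it, and draw the other components of $\Gamma(W)$ in one of the faces. This gives a drawing without crossings in a horizontal strip, with $e_0$ reaching the top and $e_n$ the bottom. The legs of $x^+$ and $x^-$ are numbered in opposite rotational senses. We may therefore arrange that the legs of each $x^+$ point upwards and those of each $x^-$ downwards, numbered from left to right in both cases. From the vertices $x^-$ draw disjoint ascending lines $\kk_\alpha$ which reach the top to the right of $e_0$. Put the picture in general position.

Now give the top of $e_0$ the label $\id$, and travel along $e_0,e_1,\dots,e_n$. At a cap, cup or crossing, the label on one side determines the label on the other side by \eqref{pieces}. On arriving at a leg of $x^\pm$, continue from the same leg of $x^\mp$ with the same label. Every segment is visited once, so no conflict arises. The label is even exactly when we travel downwards. By \eqref{lr} we arrive at $x^+$ for an even letter and at $x^-$ for an odd one, so the parities are unchanged.
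\qed

Put $T=J^{-(1)}\alpha(J^{-(2)})$ and $R=\alpha(J^{-(1)})J^{-(2)}$. Let $V^J_\gamma$ denote the module $V_\gamma$ formed over $A^J$. The next lemma compares the maps \eqref{pieces} for $A$ and for $A^J$.

\begin{lem}\label{theta}
There are module isomorphisms $\theta_\gamma:V^J_\gamma\to V_\gamma$, with $\theta_{\id}=\id$, such that
\begin{equation}\label{compat}
\begin{gathered}
\widetilde{\ev}\,(\theta_{S\gamma}\otimes\theta_\gamma)=\ev,\qquad
\widetilde{\coev}=(\theta_\gamma\otimes\theta_{S\gamma})\,\coev,\\
\widetilde c\,(\id\otimes\theta_\gamma)=(\theta_{\phi\gamma}\otimes\id)\,c .
\end{gathered}
\end{equation}
For even $\gamma$ we have $\theta_\gamma=(U_\gamma)_V$, where the units $U_\gamma\in A$ are determined by
\begin{equation}\label{U}
U_{S^2}=S(Q^{-1})Q,\qquad U_\phi=\phi(T)R^{-1},\qquad U_{\gamma\delta}=\gamma(U_\delta)U_\gamma .
\end{equation}
\end{lem}
\proof
Let $M=V_\gamma$. By \eqref{transport} we have $\widetilde{\ev}(\xi\otimes v)=\xi(Q_Mv)$. The tensor $\widetilde{\coev}(1)\in M\otimes M^*$ is the endomorphism $Q_M^{-1}$, and the linear map underlying $\widetilde c$ is $(\phi(T)R^{-1})_M$. Hence \eqref{compat} is equivalent to the two rules
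$$\theta_{S\gamma}=\big((Q_M\theta_\gamma)^{-1}\big)^{t},\qquad \theta_{\phi\gamma}=(\phi(T)R^{-1})_M\,\theta_\gamma .$$
Each rule can be solved in both directions. Each takes module isomorphisms to module isomorphisms, because $\widetilde{\ev}$ and $\ev$ are nondegenerate $A^J$-linear pairings and $\widetilde c$ and $c$ are $A^J$-linear isomorphisms.

We check that the two rules commute. Given $\theta_\gamma$, define $\theta_{S\gamma}$ by the first rule, and then $\theta_{\phi\gamma}$ and $\theta_{\phi S\gamma}$ by the second. On $\kk_\alpha\otimes V_{S\gamma}\otimes V_\gamma$ we have
$$(\ev\otimes\id)(\id\otimes c)(c\otimes\id)=\id\otimes\ev,$$
and the same identity holds over $A^J$. Applying \eqref{transport} to the first and comparing with the second gives $\widetilde{\ev}(\theta_{\phi S\gamma}\otimes\theta_{\phi\gamma})=\ev$. So $\theta_{\phi S\gamma}$ also arises from $\theta_{\phi\gamma}$ by the first rule, and all $\theta_\gamma$ are well defined.

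For even $\gamma$ the rules give $\theta_{S^2\gamma}=\gamma(S(Q^{-1})Q)_V\theta_\gamma$ and $\theta_{\phi\gamma}=\gamma(\phi(T)R^{-1})_V\theta_\gamma$. This yields \eqref{U}.
\qed

We can now state the twisting formula.

\begin{thm}\label{twist}
Let $A$ be a finite-dimensional Hopf algebra over any field, $J$ a twist of $A$, and $W$ a framed word of type $\omega$ in $d$ variables. Then
\begin{enumerate}
\item $W(\Lambda)\,\omega(h)=h_{(1)}\alpha^d(h_{(2)})\,W(\Lambda)$ for all $h\in A$;
\item $W^J(\Lambda)=T_d\,W(\Lambda)\,U_\omega$, where $T_d=(\id\otimes\alpha^{\otimes d})(J_{d+1}^{-1})$.
\end{enumerate}
In particular, if $A$ is unimodular and $\omega=\id$, then $W(\Lambda)$ is central and $W^J(\Lambda)=W(\Lambda)$.
\end{thm}
\proof
Let $V$ be the regular module, and let $f:V_\omega\to V\otimes\kk_\alpha^{\otimes d}$ be the summed diagram. Its underlying map is $W(\Lambda)_V$, and (1) says that $f$ is $A$-linear.

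By \eqref{transport}, the map underlying $\widetilde f\theta_\omega$ is $(T_dW(\Lambda)U_\omega)_V$. We can also compute $\widetilde f$ by applying \eqref{transport} to each piece of the diagram. Do so, and insert $\theta_\gamma\theta_\gamma^{-1}$ on every segment labelled $\gamma$. By Lemma \ref{theta}, the caps, cups and crossings become those of $A^J$. If $\Theta$ is the tensor product of the maps $\theta_\gamma$ on the legs of $x^\pm$, then $\sum\iota_x\circ\pi_x$ becomes
$$\Theta^{-1}\circ J_{n_x}^{-1}\Delta^{(n_x)}(\Lambda)J_{n_x}\circ\Theta .$$
Each $\theta_\gamma$ is a module map, so this is the action of $(\Delta^J)^{(n_x)}(\Lambda)$ on the tensor product of the corresponding modules $V^J_\gamma$. Thus $\widetilde f\theta_\omega$ is the summed diagram for $A^J$, whose underlying map is $W^J(\Lambda)_V$.
\qed

\begin{exa}\label{powers}
For $n\ge1$, the words $P_n(h)=h_{(1)}\cdots h_{(n)}$ and $P_{-n}(h)=S(h_{(1)})\cdots S(h_{(n)})$ are framed of type $\id$, by the diagrams
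$$(\id\otimes\pi)(\iota\otimes\id)\quad\text{and}\quad(\id\otimes\pi\otimes\ev)(\coev\otimes\iota\otimes\id).$$
Since $T_1=T$, we recover \eqref{wll}.

More generally, let $1\le k<n$ be prime to $n$, and write $ki=nq_i+p_i$ with $1\le p_i\le n$. In $(\id^{\otimes k}\otimes\pi)(\iota\otimes\id^{\otimes k})$, join the first $k-1$ outputs to the first $k-1$ inputs around the left side. Each such passage lowers the exponent of $S$ by $2$. So
$$P_{n,k}(h)=S^{-2q_1}(h_{(p_1)})\cdots S^{-2q_n}(h_{(p_n)})$$
is framed of type $S^{2-2k}$, and $P^J_{n,k}(\Lambda)=TP_{n,k}(\Lambda)U_{S^{2-2k}}$.
\end{exa}

A semisimple Hopf algebra over $\CC$ is unimodular and satisfies $S^2=\id$ by \cite{LR}. In that case the framing plays no role.

\begin{cor}\label{ss}
If $A$ is semisimple over $\CC$ and $W$ is planar, then $W(\Lambda)$ is central and $W^J(\Lambda)=W(\Lambda)$ for every twist $J$.
\end{cor}
\proof
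In $A$ and in $A^J$ only the parities of the labels matter, so we may assume that $W$ is framed. We have $T_d=U_\phi=1$. The unit $U_{S^2}$ is central, because $(S^J)^2=S^2=\id$. For every character $\chi$,
$$\chi(U_{S^2})=\chi\big(J^{-(2)}S(J^{-(1)})S(J^{(1)})J^{(2)}\big)=\chi\big(S(J^{(1)}J^{-(1)})J^{(2)}J^{-(2)}\big)=\chi(1).$$
Hence $U_{S^2}=1$, and Theorem \ref{twist} gives the result.
\qed

\section{\bf Invariant words of semisimple Hopf algebras}

This section is devoted to the converse of Corollary \ref{ss}. All Hopf algebras in it are semisimple over $\CC$, and $\varepsilon(\Lambda)=1$. Thus $S(\Lambda)=\Lambda$, the operator $\Lambda_M$ is a projection onto $M^A$, and we may take every label to be $\id$ or $S$.

A nonplanar word can have the same value as a planar one. For instance, $W(\Lambda)\Lambda=\Lambda$ for every $W$. We first remove redundancy of this kind. Let $D\subset\Sigma(W)$ be a closed disc whose boundary is transverse to $\Gamma(W)$ and avoids its vertices and the cut point. We call $D$ a \emph{reducing disc} if, for some $x$, it contains exactly one of the vertices $x^+,x^-$ and its boundary meets $\Gamma(W)$ in fewer than $n_x$ points. It is \emph{based} if it is disjoint from the side $e_0$.

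\begin{lem}\label{reduce}
A reducing disc for $W$ yields a word $W'$ with fewer letters such that $\chi_V(W'(\Lambda))=\chi_V(W(\Lambda))$ for all $A$ and $V$. If the disc is based, then $W'(\Lambda)=W(\Lambda)$ for all $A$.
\end{lem}
\proof
Substituting $S(h^x)$ for $h^x$ exchanges $x^+$ and $x^-$, and changes neither $\Sigma(W)$ nor $W(\Lambda)$. So we may assume $x^+\in D$. Number the points of $\partial D\cap\Gamma(W)$ from $1$ to $m$, turning in the same sense as the legs of $x^+$. Each point lies on a strand and so marks a place in the word. Take a new variable $h$. At the $p$-th place insert $h_{(p)}$ if the strand enters $D$, and $S(h_{(p)})$ if it leaves $D$. Then delete all letters of the variable $h^x$. The resulting word $W'$ has $n+m-n_x<n$ letters.

Put $X=X_x$, and let $Y$ be the corresponding tensor product for the new variable, with $Y=\CC$ if $m=0$. Fix a summand of \eqref{split} for each of the other variables. Contracting inside $D$, with the tensor at $x^+$ as input, defines a linear map $\Phi:X\to Y$. The contraction computing $\chi_V(W'(\Lambda))$ differs from the one computing $\chi_V(W(\Lambda))$ only in that $\Phi\Lambda_X$ is replaced by $\Lambda_Y\Phi$. If $D$ is based, the same is true for the contractions computing the matrices. So it suffices to prove $\Phi\Lambda_X=\Lambda_Y\Phi$.

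Since $S^2=\id$, a cyclic permutation of an invariant tensor is invariant, and evaluation and coevaluation are $A$-linear for both orders of $V$ and $V^*$. Hence contracting a graph drawn in a disc, with invariant tensors at its vertices, gives an invariant tensor. Applied to $D$, this shows that $\Phi(X^A)\subseteq Y^A$, that is, $\Lambda_Y\Phi\Lambda_X=\Phi\Lambda_X$.

Now remove a small disc around $x^+$ from $D$, and cap off $\partial D$ by a disc with a single vertex. The result is again a disc, and it shows that $\Phi^t((Y^*)^A)\subseteq(X^*)^A$. As $S(\Lambda)=\Lambda$, the projections onto these two spaces are $\Lambda_Y^t$ and $\Lambda_X^t$. Transposing gives $\Lambda_Y\Phi\Lambda_X=\Lambda_Y\Phi$.
\qed

We call $W$ \emph{reduced} if it has no based reducing disc, and \emph{cyclically reduced} if it has no reducing disc. Applying Lemma \ref{reduce} as long as possible, with based discs or with arbitrary discs, produces a \emph{reduced form} or a \emph{cyclically reduced form} of $W$. We do not need these to be unique.

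For a nonempty word consider the groups
$$\Pi=\big\langle e_0,\dots,e_n\ \big|\ l^x_1\cdots l^x_{n_x}=r^x_1\cdots r^x_{n_x}=1\text{ for all }x\big\rangle,\qquad \overline\Pi=\Pi/(e_0=e_n).$$

\begin{lem}\label{distinct}
The groups $\Pi$ and $\overline\Pi$ are residually finite. Moreover:
\begin{enumerate}
\item If $W$ is reduced, then for each $x$ the products $l^x_1\cdots l^x_p$, $0\le p<n_x$, are pairwise distinct in $\Pi$, and so are the products $r^x_1\cdots r^x_p$. If $W$ is cyclically reduced, the same holds in $\overline\Pi$.
\item If $\Sigma(W)$ is connected and is not a sphere, then $e_0\ne e_n$ in $\Pi$.
\end{enumerate}
\end{lem}
\proof
Let $\Sigma^\circ$ be the surface with boundary obtained by leaving the sides $e_0$ and $e_n$ unglued. Then $\Pi$ is the fundamental group of the space obtained from $\Sigma^\circ$ by identifying all corners of the polygons to one point. Up to homotopy, this amounts to joining each $0$-cell to a new point by an edge. So $\Pi$ is the free product of a free group and the fundamental groups of the components of $\Sigma^\circ$. Also, a path along sides is trivial in $\Pi$ only if it is closed and null-homotopic in $\Sigma^\circ$. The same statements hold for $\overline\Pi$ and $\Sigma(W)$. Free products of free groups and surface groups are residually finite.

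(1) Suppose that two of the products are equal in $\Pi$. Join the two corresponding corners of the polygon by an arc which meets $\Gamma(W)$ only at the centre $v\in\{x^+,x^-\}$. This arc is a null-homotopic simple closed curve in $\Sigma^\circ$. After being pushed off $\partial\Sigma^\circ$, it bounds a disc in the interior of $\Sigma^\circ$, as does every null-homotopic simple closed curve in a surface \cite[Theorem 1.7]{Ep}. There are $s$ legs of $v$ on one side of the curve and $n_x-s$ on the other, with $0<s<n_x$. Push the curve off $v$, choosing the side so that the disc contains exactly one of $x^+,x^-$. The curve now crosses $\Gamma(W)$ in $s$ or $n_x-s$ points, so we have a based reducing disc. For $\overline\Pi$, the same argument in $\Sigma(W)$ gives a reducing disc.

(2) Every component of $\Sigma^\circ$ has nonempty boundary, so $\Pi$ is free. The group $\overline\Pi$ contains $\pi_1(\Sigma(W))$ and is not free.
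\qed

We shall test words on the following Hopf algebras. Let $K$ be a finite group, and let $\mathfrak S$ be the group of all permutations of the set $K$ which fix $1$. For $f\in\mathfrak S$ and $a\in K$, define $f_a\in\mathfrak S$ by $f_a(b)=f(a)^{-1}f(ab)$. Let $H(K)$ have basis $[f,k]$ with $f\in\mathfrak S$ and $k\in K$. We view $[f,k]$ as an arrow from $k$ to $f(k)$, and put
\begin{gather*}
[f',k'][f,k]=\delta_{k',f(k)}[f'f,k],\qquad \Delta[f,k]=\sum_{ab=k}[f,a]\otimes[f_a,b],\\
\varepsilon[f,k]=\delta_{k,1},\qquad S[f,k]=[(f_k)^{-1},f(k)^{-1}].
\end{gather*}
This is the bismash product \cite{Ta} for the factorization $\mathrm{Sym}(K)=K\mathfrak S$. The axioms follow from $(f'f)_a=f'_{f(a)}f_a$ and $(f_a)_b=f_{ab}$. The element $\Lambda=|\mathfrak S|^{-1}\sum_f[f,1]$ is an integral with $\varepsilon(\Lambda)=1$, so $H(K)$ is semisimple. The antipode takes an arrow from $r$ to $l$ to an arrow from $l^{-1}$ to $r^{-1}$. Let $V_K$ be the module with basis $K$ on which $[f,k]$ acts as the matrix unit taking $k$ to $f(k)$.

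\begin{prop}\label{test}
Let $W$ be a nonplanar word.
\begin{enumerate}
\item If $W$ is reduced, then $W^J(\Lambda)\ne W(\Lambda)$ for some twist $J$ of some $H(K)$.
\item If $W$ is cyclically reduced, then $\chi_{V_K}(W^J(\Lambda))\ne\chi_{V_K}(W(\Lambda))$ for some twist $J$ of some $H(K)$.
\item If $W$ is reduced and $\Sigma(W)$ is connected, then $W(\Lambda)$ is not central in some $H(K)$.
\end{enumerate}
\end{prop}
\proof
We begin by computing $W(\Lambda)$ and $W^J(\Lambda)$ for an arbitrary $K$. We have
$$\Delta^{(m)}[f,1]=\sum_{r_1\cdots r_m=1}[f,r_1]\otimes[f_{r_1},r_2]\otimes\cdots\otimes[f_{r_1\cdots r_{m-1}},r_m].$$
The $p$-th factor is an arrow from $r_p$ to $l_p$, where $l_1\cdots l_p=f(r_1\cdots r_p)$. A term in the expansion of $W(\Lambda)$ is nonzero exactly when its $n$ arrows are composable. By \eqref{lr}, this means that their ends are given by a homomorphism $\rho:\Pi\to K$. Let $\nu(\rho)\ge0$ be the proportion of tuples $(f^1,\dots,f^d)\in\mathfrak S^d$ such that
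\begin{equation}\label{match}
f^x\big(\rho(r^x_1\cdots r^x_p)\big)=\rho(l^x_1\cdots l^x_p)\quad\text{for all }x\text{ and }p,
\end{equation}
and let $E_\rho$ be the matrix unit taking $\rho(e_n)$ to $\rho(e_0)$. Then
\begin{equation}\label{sum1}
W(\Lambda)_{V_K}=\sum_{\rho:\Pi\to K}\nu(\rho)E_\rho .
\end{equation}

Let $\kappa:K\to(\ZZ/2)^2$ be a homomorphism. The identity matrix and the three Pauli matrices form a projective representation of $(\ZZ/2)^2$. Let $u_k$ be the matrix belonging to $\kappa(k)$. Then $u_1=1$, $u_{k^{-1}}=u_k^{-1}$, and $u_au_b=\psi(a,b)u_{ab}$ for a $2$-cocycle $\psi$ whose values are fourth roots of unity. So
$$J=\sum_{a,b\in K}\psi(a,b)\,[\id,a]\otimes[\id,b]$$
is a twist with $Q=1$, and $S^J=S$. If $k_1\cdots k_m=1$, the coefficient of $[\id,k_1]\otimes\cdots\otimes[\id,k_m]$ in $J_m$ is the scalar $u_{k_1}\cdots u_{k_m}$. Therefore
\begin{equation}\label{sum2}
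W^J(\Lambda)_{V_K}=\sum_{\rho:\Pi\to K}z(\rho)^{-1}\nu(\rho)E_\rho ,
\end{equation}
where $z(\rho)$ is the product, over all polygons, of the scalars obtained by substituting $u_{\rho(e_i)}$ for $e_i$ in the boundary words. Each $z(\rho)$ is a fourth root of unity.

A homomorphism $\overline\Pi\to(\ZZ/2)^2$ is the same as a cellular $1$-cocycle on $\Sigma(W)$. Suppose that $\kappa\rho$ is given by such a cocycle. Then $z(\rho)$ is the value on the fundamental class of the obstruction in $H^2(\Sigma(W),\CC^\times)$ to lifting the cocycle from $PGL_2(\CC)$ to $GL_2(\CC)$. This value does not depend on the cell decomposition. Hence it is the product of the commutators of the matrices attached to the standard generators $a_i,b_i$ of the fundamental groups of the components. Since $W$ is not planar, there is at least one such pair. Choose $\kappa_0:\overline\Pi\to(\ZZ/2)^2$ with values $(1,0)$ and $(0,1)$ on one pair and $0$ on all other standard generators. Distinct Pauli matrices anticommute, so $z(\rho)=-1$ whenever $\kappa\rho$ is given by $\kappa_0$.

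(1) By Lemma \ref{distinct}, there is a finite quotient $\rho_0:\Pi\to K$ in which the products of Lemma \ref{distinct}(1) remain distinct. Passing to a larger quotient, we may assume that $\kappa\rho_0$ is given by $\kappa_0$ for some $\kappa$. For $\rho_0$, condition \eqref{match} prescribes for each $x$ a bijection between two subsets of $K$ which fixes $1$. Such a bijection extends to an element of $\mathfrak S$, so $\nu(\rho_0)>0$. By \eqref{sum1} and \eqref{sum2}, the sum of all matrix entries of $W(\Lambda)-W^J(\Lambda)$ on $V_K$ has real part
$$\sum_\rho\nu(\rho)\big(1-\operatorname{Re}z(\rho)\big)\ge2\nu(\rho_0)>0 .$$

(2) Choose $\rho_0$ in the same way, but factoring through $\overline\Pi$. The real part of the trace is the above sum restricted to those $\rho$ with $\rho(e_0)=\rho(e_n)$, and $\rho_0$ is among them.

(3) By Lemma \ref{distinct}(2), we may require in (1) that $\rho_0(e_0)\ne\rho_0(e_n)$. Then the matrix \eqref{sum1} has a positive entry off the diagonal, so $W(\Lambda)$ does not commute with $[\id,\rho_0(e_0)]$.
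\qed

We call a word, or a $\CC$-linear combination of words, \emph{invariant} if $W^J(\Lambda)=W(\Lambda)$ for all semisimple complex Hopf algebras $A$ and all twists $J$. We call it \emph{character invariant} if $\chi_V(W^J(\Lambda))=\chi_V(W(\Lambda))$ for all such $A$ and $J$ and all modules $V$. Every tensor equivalence of module categories is induced by a twist and a Hopf isomorphism \cite[Theorem 2.2]{NS}. So character invariance means exactly that the numbers $\chi_V(W(\Lambda))$ are preserved by tensor equivalences. We arrive at the main result of the paper.

\begin{thm}\label{main}
Let $W$ be a Hopf word, $W_0$ any reduced form of $W$, and $W_1$ any cyclically reduced form of $W$.
\begin{enumerate}
\item $W$ is invariant if and only if $W_0$ is planar.
\item $W$ is character invariant if and only if $W_1$ is planar.
\item A linear combination of words is invariant if and only if some linear combination of planar words has the same value in every semisimple complex Hopf algebra. It is character invariant if and only if some linear combination of planar words has the same character values in every such Hopf algebra.
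\end{enumerate}
\end{thm}
\proof
Lemma \ref{reduce} applies to both $A$ and $A^J$. So $W$ is invariant if and only if $W_0$ is, and $W$ is character invariant if and only if $W_1$ is. Parts (1) and (2) now follow from Corollary \ref{ss} and Proposition \ref{test}.

In (3), sufficiency follows from Corollary \ref{ss}. For necessity, consider the isomorphism classes of triples $(A,J,\xi)$ with $\xi\in A^*$. They form a monoid under the tensor product. For each word $W$, the functions
$$F_W(A,J,\xi)=\xi(W(\Lambda)),\qquad F'_W(A,J,\xi)=\xi(W^J(\Lambda))$$
are homomorphisms to the multiplicative monoid $\CC$. They determine each other, since $F'_W(A,J,\xi)=F_W(A^J,1,\xi)$ and $F_W(A,J,\xi)=F'_W(A,1,\xi)$.

Let $\sum c_WW$ be invariant. After collecting terms, we may assume that the coefficients are nonzero and that the functions $F_W$ which occur are distinct. Then the $F'_W$ are distinct too, and $\sum c_WF_W=\sum c_WF'_W$. Distinct monoid homomorphisms to $\CC$ are linearly independent by Dedekind's lemma. So each $F'_W$ equals $F_{W'}$ for some word $W'$ in the sum. Taking $J=1$ shows that $W'=W$. Thus every word in the sum is invariant, and (1) applies to it. For character invariance, let $\xi$ range over the characters of modules and use (2).
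\qed

\section{\bf Permuted Sweedler powers of integrals}

We now make the classification explicit for Sweedler powers and extend it to unimodular Hopf algebras. Let $n\ge2$. A permutation $\sigma$ of $\{1,\dots,n\}$ is \emph{affine} if $\sigma(i)\equiv ki+b\pmod n$ for some integers $k$ and $b$. Put $h^\sigma=h_{(\sigma(1))}\cdots h_{(\sigma(n))}$. The implication (4)$\Rightarrow$(3) below is due to Kashina, Sommerh\"auser and Zhu \cite[Proposition 2.1]{KSZ}.

\begin{thm}\label{affine}
The following conditions on $\sigma$ are equivalent:
\begin{enumerate}
\item the word $h^\sigma$ is invariant;
\item the word $h^\sigma$ is character invariant;
\item $\Lambda^\sigma$ is central in every semisimple complex Hopf algebra;
\item $\sigma$ is affine.
\end{enumerate}
\end{thm}
\proof
All $n$ edges of $\Gamma(h^\sigma)$ join its two vertices. So $\Sigma(h^\sigma)$ is connected and there is no reducing disc. By Corollary \ref{ss} and Proposition \ref{test}, each of (1), (2) and (3) is equivalent to planarity.

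Read indices modulo $n$, and define $\tau$ by $\tau(\sigma(i))=\sigma(i+1)$. The side $r_p$ is glued to $l_{\tau(p)}$. So the corner between $r_p$ and $r_{p+1}$ is identified with the end of $l_{\tau(p)}$ and with the beginning of $l_{\tau(p+1)}$. Hence the number $v$ of $0$-cells is at most $n$, with equality exactly when $\tau(p+1)=\tau(p)+1$ for all $p$. The Euler characteristic is $v-n+2$. Thus the surface is a sphere if and only if $\tau$ is a translation, which is (4).
\qed

Semisimple Hopf algebras cannot detect even powers of the antipode. For that purpose we use a variant of the small quantum group of $\mathfrak{sl}_2$.

\begin{lem}\label{quantum}
Let $c_1,\dots,c_{n-1}$ be integers, not all zero. There are a unimodular complex Hopf algebra $A$, a group-like element $g$ with $S^2(h)=g^{-1}hg$ for all $h\in A$, and a simple module $V$, such that:
\begin{enumerate}
\item $\Lambda$ acts on $V^{\otimes n}$ with rank one;
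\item for all nonzero $A$-linear maps $\iota_0:\CC\to V^{\otimes n}$ and $\pi_0:V^{\otimes n}\to\CC$, the endomorphism
$$(\id\otimes\pi_0)(\id\otimes C\otimes\id)(\iota_0\otimes\id),\qquad C=g^{-c_1}\otimes\cdots\otimes g^{-c_{n-1}},$$
of $V$ is not a scalar.
\end{enumerate}
\end{lem}
\proof
Choose $N\equiv1\pmod n$ larger than all $|c_t|$, and a primitive $N$-th root of unity $q$. Let $G=\langle g\rangle\times\langle g'\rangle\times\langle g''\rangle$, where each factor has order $nN$. Let $\beta$ be a character of $G$ such that $\beta(g)=\beta(g')=q$ and $\beta(g'')$ has order $nN$. Let $A$ be generated by the group-like elements $G$ and by $E,F$, with
\begin{gather*}
hE=\beta(h)Eh,\qquad hF=\beta(h)^{-1}Fh\qquad(h\in G),\\
E^N=F^N=0,\qquad EF-FE=g-g'^{-1},\\
\Delta(E)=E\otimes1+g\otimes E,\qquad\Delta(F)=F\otimes g'^{-1}+1\otimes F.
\end{gather*}
This is a lifting of a quantum linear space with generators $E$ and $Fg'$. It is a Hopf algebra with basis $E^iF^jh$, where $0\le i,j<N$ and $h\in G$ (see \cite[Section 5]{AS}). On the generators one finds $S^2(h)=g^{-1}hg$.

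Put $\Lambda=E^{N-1}F^{N-1}\sum_{h\in G}h$. It is fixed by $G$ on both sides, and $E\Lambda=0$. Also $F\Lambda=0$, because commuting $F$ past $E^{N-1}$ produces the factor $\sum_{j=1}^{N-1}(q^j-q^{-j})=0$. So $\Lambda$ is a left integral. The character $\alpha$ is trivial on $G$ and vanishes on the nilpotent elements $E$ and $F$. Hence $A$ is unimodular.

For a character $\mu$ of $G$, let $V(\mu)$ be the module induced from a vector $v_0$ of weight $\mu$ with $Ev_0=0$. It has the basis $v_i=F^iv_0$, $0\le i<N$, and
$$Ev_i=(1+q+\cdots+q^{i-1})\big(q^{1-i}\mu(g)-\mu(g')^{-1}\big)v_{i-1}.$$
So the modules $V(\mu)$ with $\mu(gg')^N\ne1$ are simple and pairwise nonisomorphic. The element $(gg')^N$ is central. The direct factor of $A$ on which its eigenvalues differ from $1$ has dimension $N^2$ times the number of these $\mu$. This factor is therefore semisimple, and these modules are projective.

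Let $\zeta\ne1$ be an $n$-th root of unity. Let $\eta$ be the character with $\eta(g)=\zeta$ and $\eta(g')=\eta(g'')=1$. Put $\mu=\beta^{(N-1)/n}\eta$ and $z=\mu(gg')$. Then $\mu^n=\beta^{N-1}$ and $z^N=\zeta\neq1$. As $\zeta$ varies, $z$ takes $n-1$ values. A nonzero polynomial of degree at most $n-2$ cannot vanish at all of them, so we can fix $\zeta$ with
\begin{equation}\label{poly}
\sum_{t=1}^{n-1}(q^{c_t}-1)z^{t-1}\ne0 .
\end{equation}
Put $V=V(\mu)$, $Y=V^{\otimes(n-1)}$ and $y_0=v_0^{\otimes(n-1)}$.

(1) The order of $\beta$ exceeds $(n-1)(N-1)$, so the space of weight $\mu^{n-1}$ in $Y$ is $\CC y_0$. The vector $\xi\in V^*$ dual to $v_{N-1}$ is killed by $E$ and has weight $\mu^{-1}\beta^{N-1}=\mu^{n-1}$. As $V^*$ is simple of dimension $N$, we get $V^*\cong V(\mu^{n-1})$. Since $Ey_0=0$, the space $(V^{\otimes n})^A\cong\operatorname{Hom}_A(V^*,Y)$ is one-dimensional. Finally, $\Lambda M=M^A$ for every projective module $M$, because this holds for $M=A$.

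(2) Write $\iota_0=(\id\otimes I)\coev$ and $\pi_0=\ev(P\otimes\id)$, with nonzero $A$-linear maps $I:V^*\to Y$ and $P:Y\to V^*$. The endomorphism in question is the transpose of $PCI$. Since $V^*$ is simple, $I$ is injective and $P$ is surjective. Comparing weights, we see that $P(y_0)\ne0$, and we may assume $I(\xi)=y_0$. If $PCI$ were a scalar, it would commute with $E$. Evaluating at $F\xi$ would then give
\begin{equation}\label{vanish}
P\big((EC-CE)Fy_0\big)=0 .
\end{equation}
Let $y_t$ be obtained from $y_0$ by putting $v_1$ in the $t$-th place, and let $Cy_0=sy_0$, so that $s\ne0$. Then $Cy_t=sq^{c_t}y_t$ and
$$Fy_0=\sum_{t=1}^{n-1}\mu(g')^{t+1-n}y_t,\qquad Ey_t=\mu(g)^{t-1}\big(\mu(g)-\mu(g')^{-1}\big)y_0 .$$
It follows that
$$(EC-CE)Fy_0=s\,\mu(g')^{1-n}(z-1)\sum_{t=1}^{n-1}(q^{c_t}-1)z^{t-1}\,y_0 .$$
By \eqref{poly}, this contradicts \eqref{vanish}.
\qed

\begin{thm}\label{unimod}
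Let $W(h)=S^{a_1}(h_{(\sigma(1))})\cdots S^{a_n}(h_{(\sigma(n))})$, where $a_1,\dots,a_n$ are even integers. The following conditions are equivalent:
\begin{enumerate}
\item $W^J(\Lambda)=W(\Lambda)$ for every twist of every finite-dimensional unimodular Hopf algebra over any field;
\item the same holds over $\CC$;
\item $W(\Lambda)$ is central in every finite-dimensional unimodular complex Hopf algebra;
\item $\sigma$ is affine, $\sigma(1)+\sigma(n)=n+1$, and $a_{i+1}-a_i=s_i$ for $1\le i<n$, where
$$s_i=\sgn(\sigma(i+1)-\sigma(1))+\sgn(\sigma(i)-\sigma(n)).$$
\end{enumerate}
\end{thm}
\proof
Clearly (1) implies (2). If $u$ is a unit with $\varepsilon(u)=1$, then $J=\Delta(u)^{-1}(u\otimes u)$ is a twist. The map $h\mapsto u^{-1}hu$ is a Hopf isomorphism $A\to A^J$, and it fixes $\Lambda$ when $A$ is unimodular. So $W^J(\Lambda)=u^{-1}W(\Lambda)u$. Over $\CC$ these units span $A$, and hence (2) implies (3). By Theorem \ref{affine}, (3) forces $\sigma$ to be affine. We may therefore assume from now on that $\sigma$ is affine.

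Let $A$ be unimodular, let $V$ be a module, and write $V_a$ for $V_{S^a}$. For $A$-linear maps $\iota:\kk\to V_a\otimes M$ and $\pi:V_a\otimes M\to\kk$, the diagrams
\begin{align*}
(\ev\otimes\id\otimes\id)(\id\otimes\iota\otimes\id)\,\coev&:\kk\to M\otimes V_{a+2},\\
\ev\,(\id\otimes\pi\otimes\id)(\coev\otimes\id\otimes\id)&:M\otimes V_{a-2}\to\kk
\end{align*}
give the same tensors with the first factor moved to the end. The mirror images of these diagrams undo the moves. A full turn of $n$ moves shifts all exponents by $\pm2$ and leaves the tensor unchanged.

Apply such moves to each summand $\iota\circ\pi$ of \eqref{split}. We obtain a map $\iota'$ whose first leg belongs to the first letter and has exponent $0$, and a map $\pi'$ whose last leg belongs to the last letter and has exponent $0$. The legs of $\iota'$ and $\pi'$ belonging to the $i$-th letter then have the exponents
$$u_i=a_i-a_1+2[\sigma(i)<\sigma(1)],\qquad w_i=a_i-a_n+2[\sigma(i)>\sigma(n)],$$
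where a bracket is $1$ if the inequality holds and $0$ otherwise. As $\sigma$ is affine, for $1\le i<n$ there is $t\in\{1,\dots,n-1\}$ with
$$t\equiv\sigma(i+1)-\sigma(1)\equiv\sigma(i)-\sigma(n)\pmod n .$$
The strand $e_i$ joins leg $t+1$ of $\iota'$ to leg $t$ of $\pi'$. Therefore, as linear maps,
\begin{equation}\label{zigzag}
W(\Lambda)_V=\sum(\id\otimes\pi')(\iota'\otimes\id).
\end{equation}
The exponents at the two ends of $e_i$ differ by
$$m_i=u_{i+1}-w_i=(a_{i+1}-a_i-s_i)+(a_n-a_1).$$

We claim that (4) holds if and only if all $m_i$ vanish. Put $b=n+1-\sigma(1)-\sigma(n)$. Counting signs gives $\sum_is_i=2b$, so $\sum_im_i=n(a_n-a_1)-2b$. If all $m_i$ vanish, then $n$ divides $b$. Since $|b|<n$, we get $b=0$ and $a_n=a_1$, and (4) follows. Conversely, (4) gives $a_n-a_1=\sum_is_i=0$, and so $m_i=0$ for all $i$.

If (4) holds, then \eqref{zigzag} is a diagram, and $W$ is framed of type $\id$. Theorem \ref{twist} gives (1).

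If (4) fails, apply Lemma \ref{quantum} with $c_t=m_i/2$, where $t$ and $i$ correspond as above. For even $a$, the action of $g^{-a/2}$ is a module isomorphism $V\to V_a$. By Lemma \ref{quantum}(1), the sum \eqref{zigzag} has a single term. The isomorphisms just mentioned turn $\iota'$ and $\pi'$ into nonzero $A$-linear maps $\iota_0$ and $\pi_0$, and \eqref{zigzag} becomes the endomorphism in Lemma \ref{quantum}(2). So $W(\Lambda)$ does not act by a scalar on the simple module $V$, and (3) fails.
\qed

Up to a common shift of the $a_i$, condition (4) has one solution for each unit $k$ modulo $n$ when $n$ is odd, and two when $n$ is even. If no antipodes are allowed, only two solutions remain.

\begin{cor}
The element $\Lambda^\sigma$ is invariant under all twists of all finite-dimensional unimodular Hopf algebras if and only if $\sigma$ is the identity or the reversal $i\mapsto n+1-i$.
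\end{cor}
\proof
Both permutations satisfy (4) with all $a_i=0$. Conversely, suppose that (4) holds with all $s_i=0$, and take the index $i$ corresponding to $t=1$. Then $s_i=2$ unless $\sigma(1)$ or $\sigma(n)$ equals $n$. Hence $\{\sigma(1),\sigma(n)\}=\{1,n\}$. An affine permutation is determined by these two values.
\qed

\begin{rem}
In \cite[Section 4]{WLL} the problem is raised of finding a module over a nonsemisimple Hopf algebra with $\chi_V(P_n(\Lambda))\ne0$. The proof of Lemma \ref{quantum} provides one for each $n\ge2$. By Example \ref{powers}, $P_n(\Lambda)$ acts on $V$ as the transpose of a map $PI$ as in that proof. This is a nonzero endomorphism of the simple module $V^*$, and so a nonzero scalar.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AS} N. Andruskiewitsch, H.-J. Schneider, Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$, J. Algebra 209 (1998), 658--691.
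\bibitem{BW} J. W. Barrett, B. W. Westbury, The equality of 3-manifold invariants, Math. Proc. Cambridge Philos. Soc. 118 (1995), 503--510.
\bibitem{CNW} L. Chang, S.-H. Ng, Y. Wang, Generalizations of Frobenius-Schur indicators from Kuperberg invariants, arXiv:2506.07409.
\bibitem{CWZ} L. Chang, Y. Wang, S. Zhai, On the gauge invariance of the Kuperberg invariant of certain high genus framed 3-manifolds, arXiv:2601.19485.
\bibitem{Ep} D. B. A. Epstein, Curves on 2-manifolds and isotopies, Acta Math. 115 (1966), 83--107.
\bibitem{FS} J. Farnsteiner, C. Schweigert, Frobenius-Schur indicators and the mapping class group of the torus, arXiv:2104.12742.
\bibitem{KSZ} Y. Kashina, Y. Sommerh\"auser, Y. Zhu, On higher Frobenius-Schur indicators, Mem. Amer. Math. Soc. 181 (2006), no. 855.
\bibitem{Ku1} G. Kuperberg, Involutory Hopf algebras and 3-manifold invariants, Internat. J. Math. 2 (1991), 41--66.
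\bibitem{Ku2} G. Kuperberg, Noninvolutory Hopf algebras and 3-manifold invariants, Duke Math. J. 84 (1996), 83--129.
\bibitem{LR} R. G. Larson, D. E. Radford, Semisimple cosemisimple Hopf algebras, Amer. J. Math. 110 (1988), 187--195.
\bibitem{LMWW} Z. Liu, S. Ming, Y. Wang, J. Wu, Alterfold topological quantum field theory, arXiv:2312.06477.
\bibitem{NS} S.-H. Ng, P. Schauenburg, Central invariants and higher indicators for semisimple quasi-Hopf algebras, Trans. Amer. Math. Soc. 360 (2008), 1839--1860.
\bibitem{Sh} K. Shimizu, Integrals for finite tensor categories, arXiv:1702.02425.
\bibitem{Ta} M. Takeuchi, Matched pairs of groups and bismash products of Hopf algebras, Comm. Algebra 9 (1981), 841--882.
\bibitem{WL} Z. Wang, L. Li, Gauge invariants raised from commutators of unimodular Hopf algebras, arXiv:2609.24523.
\bibitem{WLL} Z. Wang, G. Liu, L. Li, Invariants from the Sweedler power maps on integrals, arXiv:2201.10710.
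\bibitem{Wh} J. H. C. Whitehead, On certain sets of elements in a free group, Proc. London Math. Soc. (2) 41 (1936), 48--56.
\end{thebibliography}

\end{document}
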